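\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PR}{\mathrm{PSL}_2(\RR)}
\newcommand{\Homeop}{\mathrm{Homeo}_+}
\newcommand{\COL}{\mathrm{COL}}

\title{Fuchsian Groups, Monotone Limits, and Three Invariant Laminations on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baik's characterization of torsion-free Fuchsian groups by three very-full invariant laminations. The convergence property comes from one observation: if a pointwise limit of group elements jumps across only part of the circle, then two of the laminations share a leaf. In the other direction, we construct the laminations for groups of the first kind and reduce all other groups to this case. Finite generation is not assumed.
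\end{abstract}

\section{Introduction}

A group of circle homeomorphisms may preserve a lamination, that is, a closed family of chords which do not cross. Such actions occur in the theory of universal circles of Thurston and Calegari--Dunfield \cite{CD}, where the laminations come in pairs. Baik \cite{Baik} discovered that a suitable triple of laminations forces the action to come from a hyperbolic surface.

Call a lamination \emph{very-full} if its complementary regions are finite-sided ideal polygons. Call a collection of very-full $G$-invariant laminations \emph{pants-like} if no two of them share a leaf, and the only endpoints they share are fixed points of parabolic elements of $G$. Precise definitions are in Section \ref{sec:setup}. Our purpose is to give a simple proof of the following result.

\begin{mainthm}[Baik \cite{Baik}]
For a torsion-free discrete subgroup $G$ of $\Homeop(S^1)$, the following are equivalent.
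\begin{enumerate}
\item[(1)] $G$ is Fuchsian, and its quotient surface is not the thrice-punctured sphere.
\item[(2)] $G$ preserves each member of a pants-like collection of three very-full laminations.
\end{enumerate}
\end{mainthm}

The closest later work is that of Baik and Kim \cite{BK}, who reprove the theorem in a more general form, allowing torsion and not assuming discreteness. We treat only the statement above. Like those two proofs, ours uses the convergence group theorem and the existence of geodesic pants decompositions. Apart from these we quote only textbook facts.

To verify the convergence property, \cite{Baik} first classifies the elements of $G$, and then follows the fixed points of the elements $g_{n+1}^{-1}g_n$ to control the action on triples. In \cite{BK} the key tool is the notion of a pre-approximation sequence. We instead take a pointwise limit of the $g_n$ by Helly's selection theorem. The limit is monotone and sends leaves to leaves or points. At a discontinuity, either it jumps across the whole circle, which is the convergence property, or it produces a common leaf of two laminations. This argument is Section \ref{sec:convergence}, and its only preparation is Lemma \ref{lem:rainbow}.

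To construct the laminations, \cite{Baik} uses pseudo-Anosov maps and products of Dehn twists, with separate constructions for funnels and half-planes, while \cite{BK} develops a structure theorem for orbifolds. In Section \ref{sec:surfaces} we use a greedy choice of curves for groups of the first kind. Groups of the second kind are then handled together, by embedding them in groups of the first kind. The thrice-punctured sphere is ruled out by a calculation in Section \ref{sec:rainbows}.

Several ideas are borrowed. Rainbows and Lemmas \ref{lem:rainbow} and \ref{lem:cusp}, which we reprove, are from \cite{Baik}. So are the use of triangulated pairs of pants and the observation that endpoints outside the limit set can be moved freely. Limits of images of leaves are used in a convergence argument on $S^2$ by Alonso, Baik and Samperton \cite{ABS}. Taking monotone limits of circle homeomorphisms and doubling a convex core are both classical devices.

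\section{Definitions and Background}
\label{sec:setup}

We regard $S^1$ both as $\RR/\ZZ$ and as the boundary of $\HH^2$. The group $\Homeop(S^1)$ has the topology of uniform convergence. A torsion-free subgroup $G$ is \emph{Fuchsian} if it is conjugate in $\Homeop(S^1)$ to a discrete subgroup of $\PR$; its quotient surface is the quotient of $\HH^2$ by that subgroup. An element of $G$ with exactly one fixed point is \emph{parabolic}, and this point is a \emph{cusp point} of $G$.

Two pairs of points of $S^1$ are \emph{linked} if the geodesics they span cross. A \emph{lamination} is a set $\Lambda$ of pairwise unlinked two-point subsets of $S^1$, called \emph{leaves}, such that
\[
\widehat\Lambda=\{(x,y) : x=y \text{ or } \{x,y\}\in\Lambda\}
\]
is closed in $S^1\times S^1$. We write $E(\Lambda)$ for the set of endpoints of leaves, and we identify a leaf with the geodesic it spans. A \emph{gap} is the closure, in the closed disk, of a component of the complement of the leaves in $\HH^2$. The lamination is \emph{very-full} if each gap is a finite-sided ideal polygon. This property is preserved by homeomorphisms of $S^1$, because the gaps are the convex hulls of the maximal subsets of $S^1$ that have at least three points and contain no pair linked with a leaf.

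\begin{defn}
A collection of very-full $G$-invariant laminations is \emph{pants-like} if, for any two members $\Lambda_i,\Lambda_j$ with $i\neq j$, we have $\Lambda_i\cap\Lambda_j=\emptyset$ and every point of $E(\Lambda_i)\cap E(\Lambda_j)$ is a cusp point of $G$. A group with a pants-like collection of three laminations is a \emph{pants-like $\COL_3$ group}.
\end{defn}

By Lemma \ref{lem:cusp} below, $E(\Lambda_i)\cap E(\Lambda_j)$ is then exactly the set of cusp points.

A discrete subgroup of $\PR$ is of the \emph{first kind} if its limit set is $S^1$, and of the \emph{second kind} otherwise. A \emph{pair of pants} is a hyperbolic three-holed sphere, each hole being a closed boundary geodesic or a cusp. The \emph{thrice-punctured sphere} is the one with three cusps. A \emph{pants decomposition} of a surface is a family of disjoint simple closed geodesics cutting it into a locally finite family of pairs of pants. Here are the two theorems we quote.

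\begin{thm}[Tukia \cite{Tukia}, Gabai \cite{Gabai}, Casson--Jungreis \cite{CJ}]
\label{thm:cgt}
Let $G\subset\Homeop(S^1)$ be a group. Suppose that every sequence of distinct elements of $G$ has a subsequence which, for some $p\in S^1$, converges to a constant uniformly on compact subsets of $S^1\setminus\{p\}$. Then $G$ is conjugate in $\Homeop(S^1)$ to a discrete subgroup of $\PR$.
\end{thm}

\begin{thm}[\'Alvarez--Rodr\'{\i}guez \cite{AR}; see also {\cite[\S3]{BS}}]
\label{thm:pants}
If $G\subset\PR$ is torsion-free, discrete and of the first kind, then $\HH^2/G$ has a pants decomposition.
\end{thm}

We also use the following standard facts. In the first two, $G\subset\PR$ is torsion-free and discrete (see \cite{Beardon}); for the last, see \cite[\S3.9]{Thurston}.
\begin{enumerate}
\item[(F1)] Two nontrivial elements of $G$ with a common fixed point have the same fixed points.
\item[(F2)] If $G$ is not cyclic, its limit set has no isolated points. If moreover its convex core has finite area, then the boundary of the core consists of closed geodesics.
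\item[(F3)] In a finite-area hyperbolic surface bounded by finitely many (possibly zero) closed geodesics, families of disjoint simple closed geodesics have bounded size. The interior contains no simple closed geodesic if the surface is a pair of pants, and infinitely many otherwise.
\item[(F4)] A pair of pants is cut into two ideal triangles by three disjoint geodesics, one joining each two of its holes. Each end of these geodesics runs out a cusp or spirals onto a boundary geodesic, and their union with the boundary is closed.
\end{enumerate}

\section{Constructing Laminations from Hyperbolic Surfaces}
\label{sec:surfaces}

Throughout this section $G$ is a torsion-free discrete subgroup of $\PR$ and $S=\HH^2/G$.

\subsection{Groups of the first kind}

\begin{lem}
\label{lem:three}
If $G$ is of the first kind, then $S$ has pants decompositions $P_1,P_2,P_3$, no two of which have a geodesic in common.
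\end{lem}

\begin{proof}
Take a pants decomposition $P_0$. Define the \emph{level} of a pair of pants to be its distance from a fixed one in the dual graph of $P_0$. Each level contains finitely many pairs of pants. For $i=1,2,3$, let $X_i\subset P_0$ consist of the curves joining a level $n\equiv i \pmod 3$ to the level $n+1$. The sets $X_i$, which may be empty, are pairwise disjoint. Each component of $S\setminus X_i$ meets at most three levels, so it is made of finitely many pairs of pants.

We enlarge $X_i$ to $P_i$ for $i=1,2,3$ in turn. By (F3), a component of $S\setminus X_i$ contains only finitely many curves of $P_0\cup\dots\cup P_{i-1}$. Unless it is a pair of pants, we can therefore cut it along a simple closed geodesic not among these. Repeat with the resulting pieces. In each component this stops after finitely many cuts, so we obtain a pants decomposition $P_i$. For $1\le j<i$, the new curves avoid $P_j$ by choice, and $X_i$ avoids $P_j$ because $P_j\cap P_0=X_j$.
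\end{proof}

\begin{prop}
\label{prop:first}
If $G$ is of the first kind and $S$ is not the thrice-punctured sphere, then $G$ has a pants-like collection of three laminations, each with countably many leaves.
\end{prop}

\begin{proof}
Add to $P_i$ the geodesics of (F4) in each of its pairs of pants. The union is closed by local finiteness. It lifts to a $G$-invariant lamination $\Lambda_i$ with countably many leaves, whose gaps are ideal triangles. A point of $E(\Lambda_i)$ is either a cusp point or an endpoint of an axis covering a curve of $P_i$. For $i\ne j$, it follows from (F1) and $P_i\cap P_j=\emptyset$ that $E(\Lambda_i)\cap E(\Lambda_j)$ contains only cusp points.

A common leaf of $\Lambda_i$ and $\Lambda_j$ must therefore project to an arc joining two cusps of a pair of pants of $P_i$. As $S$ is not the thrice-punctured sphere, the third hole is a geodesic $c\in P_i$. The arc determines $c$, since $c$ is homotopic to the boundary of a regular neighborhood of the arc and its two cusps. The same reasoning for $j$ gives $c\in P_j$, which is impossible.
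\end{proof}

\subsection{Groups of the second kind}

\begin{lem}
\label{lem:enlarge}
Let $G$ be of the second kind, with limit set $L$. After a conjugation in $\Homeop(S^1)$, the group $G$ lies in a group $G'$ satisfying the hypotheses of Proposition \ref{prop:first}, and commutes with a one-parameter group $(\phi_t)$ in $\Homeop(S^1)$, such that:
\begin{enumerate}
\item[(a)] every cusp point of $G'$ in $L$ is a cusp point of $G$;
\item[(b)] each $\phi_t$ fixes $L$ pointwise, and for $x,y\notin L$ only countably many $t$ satisfy $\phi_t(x)=y$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $G$ is cyclic, possibly trivial. Up to conjugacy in $\Homeop(S^1)$ there is only one hyperbolic and one parabolic cyclic group, so we may assume that $G$ lies in a once-punctured torus group $G'$. Let $(\phi_t)$ be the one-parameter subgroup of $\PR$ containing $G$, or the rotation group if $G$ is trivial. Then (b) is clear, and (a) follows from (F1).

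Now suppose that $G$ is not cyclic. Let $C\subset\HH^2$ be the convex hull of $L$, and let $N=C/G$ be the convex core. The double of $N$ along its geodesic boundary is a complete hyperbolic surface $\HH^2/G'$. The lifts of $\partial N$ cut $\HH^2$ into convex tiles, each a universal cover of $N$ or of its mirror image. We may thus identify $C$ with a tile and $G$ with its stabilizer in $G'$.

The convex hull of the limit set of $G'$ contains $C$. It is invariant under the normalizer of $G'$ in the isometry group of $\HH^2$, which contains the lifts of the mirror symmetry and so is transitive on tiles. Hence this hull is $\HH^2$, and $G'$ is of the first kind. If the double has finite area, it contains a simple closed geodesic by (F2), so it is not the thrice-punctured sphere.

For (a), let a parabolic $h\in G'$ fix $p\in L$. Use the upper half-plane with $p=\infty$ and $h(z)=z\pm1$. Since $p$ is not isolated in $L$, there are real points $x,y\in L$ with $y-x>1$. The ideal triangle with vertices $x,y,\infty$ lies in $C$ and overlaps its image under $h$. So the tiles $C$ and $h(C)$ coincide, and $h\in G$.

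Finally, each component $J$ of $S^1\setminus L$ faces a side of $C$, which we orient as part of $\partial C$. Let $\phi_t$ act on $J$ as the hyperbolic translation through signed distance $t$ along this side, and let it fix $L$. This is a bijection of $S^1$ preserving the cyclic order, hence a homeomorphism. It satisfies (b), and it commutes with $G$ because $G$ permutes the oriented sides of $C$ by isometries.
\end{proof}

\begin{thm}
\label{thm:construction}
If $S$ is not the thrice-punctured sphere, then $G$ is a pants-like $\COL_3$ group.
\end{thm}

\begin{proof}
By Proposition \ref{prop:first} we may assume that $G$ is of the second kind. Take $G'$ and $(\phi_t)$ from Lemma \ref{lem:enlarge}, and let $\Lambda_1,\Lambda_2,\Lambda_3$ be the laminations that Proposition \ref{prop:first} gives for $G'$. The sets $E(\Lambda_i)$ are countable, so by (b) we can choose $t_1,t_2,t_3$ such that the three sets $\phi_{t_i}(E(\Lambda_i)\setminus L)$ are pairwise disjoint.

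The laminations $\phi_{t_i}(\Lambda_i)$ are very-full and $G$-invariant. An endpoint shared by two of them lies in $L$, where every $\phi_t$ is the identity. It is therefore shared by the corresponding $\Lambda_i$ and $\Lambda_j$, so it is a cusp point of $G'$, and by (a) of $G$. In the same way, a shared leaf would have both endpoints in $L$ and would be a common leaf of $\Lambda_i$ and $\Lambda_j$. There is no such leaf.
\end{proof}

\section{Rainbows and Cusp Points}
\label{sec:rainbows}

Following \cite{Baik}, a \emph{rainbow} at $p\in S^1$ is a sequence of leaves $\{x_k,y_k\}$, with $x_k,y_k\neq p$, such that $x_k$ and $y_k$ tend to $p$ from opposite sides.

\begin{lem}
\label{lem:rainbow}
A very-full lamination $\Lambda$ has a rainbow at every point $p\notin E(\Lambda)$.
\end{lem}

\begin{proof}
Use the Klein model, in which leaves are straight chords, and consider the diameter ending at $p$. A gap meets $S^1$ only in its vertices, which belong to $E(\Lambda)$, so $p$ lies in no gap. Hence there are leaves $\{x_k,y_k\}$ meeting the diameter at points that tend to $p$. None of them ends at $p$, so $x_k$ and $y_k$ lie on opposite sides of the diameter. Pass to a subsequence with $(x_k,y_k)\to(x,y)\in\widehat\Lambda$. The segment from $x$ to $y$ contains $p$, so $p\in\{x,y\}$. Since $p\notin E(\Lambda)$, this forces $x=y=p$.
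\end{proof}

\begin{lem}
\label{lem:cusp}
If a very-full lamination $\Lambda$ is invariant under a parabolic $h$ fixing $p$, then $p\in E(\Lambda)$.
\end{lem}

\begin{proof}
Identify $S^1\setminus\{p\}$ with $\RR$ so that $h(x)=x+1$. A pair $\{x,y\}$ with $y>x+1$ is linked with its image under $h$, so it is not a leaf. Thus there is no rainbow at $p$.
\end{proof}

This already explains the exception in the Main Theorem.

\begin{prop}
\label{prop:sphere}
The group of the thrice-punctured sphere is not a pants-like $\COL_3$ group.
\end{prop}

\begin{proof}
We may take the group to be the congruence subgroup $\Gamma=\Gamma(2)$, acting on $\RR\cup\{\infty\}$. It is normal in $\mathrm{PSL}_2(\ZZ)$, so $\mathrm{PSL}_2(\ZZ)$ permutes the very-full $\Gamma$-invariant laminations. Since $\Gamma$ contains $z\mapsto z+2$, a leaf with two real endpoints has Euclidean width at most $2$.

Any such lamination has a leaf $\{\infty,x\}$, by Lemma \ref{lem:cusp}. For an integer $n\neq x$, the map $z\mapsto -1/(z-n)$ takes this leaf to one of width $1/|x-n|$, so $|x-n|\geq 1/2$. Hence $x\in\frac12\ZZ$. The element $z\mapsto z/(1-2z)$ of $\Gamma$ takes $\{\infty,\frac12\}$ to $\{\infty,-\frac12\}$. Translating by even integers, we conclude that the lamination contains one of
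\[
\{\infty,0\},\qquad \{\infty,1\},\qquad \{\infty,\tfrac12\}.
\]
Applying $z\mapsto-1/z$, we see that it also contains one of $\{0,\infty\}$, $\{0,-1\}$, $\{0,-2\}$.

If three such laminations pairwise share no leaf, then each contains exactly one of the displayed leaves, and one of them contains $\{\infty,\frac12\}$. That one also contains $\{\infty,-\frac12\}$, which is linked with $\{0,-1\}$ and $\{0,-2\}$. So it contains $\{\infty,0\}$ as well, a contradiction.
\end{proof}

\section{Three Laminations Force the Convergence Property}
\label{sec:convergence}

Let $G\subset\Homeop(S^1)$ have a pants-like collection $\{\Lambda_1,\Lambda_2,\Lambda_3\}$. If lifts $\tilde g_n:\RR\to\RR$ of elements $g_n\in G$ converge pointwise to a function $F$, then $F$ is nondecreasing and $F(x+1)=F(x)+1$. So its \emph{jump} $F(p+)-F(p-)$ at any point $p$ lies in $[0,1]$.

\begin{lem}
\label{lem:jump}
Every jump of such a limit $F$ is $0$ or $1$.
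\end{lem}

\begin{proof}
Let $f:S^1\to S^1$ be the map induced by $F$, so that $g_n\to f$ pointwise. Since $\widehat\Lambda_i$ is closed and $G$-invariant,
\begin{equation}
\label{eq:limit}
(x,y)\in\widehat\Lambda_i\quad\Longrightarrow\quad (f(x),f(y))\in\widehat\Lambda_i .
\end{equation}
A jump strictly between $0$ and $1$ gives a point $p\in S^1$ at which the one-sided limits $a,b\in S^1$ of $f$ are distinct. We show that two of the laminations then share a leaf, which is a contradiction.

Suppose $p$ is an endpoint in at most one lamination. Each of two others has a rainbow at $p$, by Lemma \ref{lem:rainbow}. Applying \eqref{eq:limit} to its leaves and passing to the limit, we find that both contain the leaf $\{a,b\}$.

Otherwise $p$ is an endpoint in two laminations, so it is fixed by a parabolic $h\in G$. Let $\Lambda_i$ be either of the two, and let $\{p,x\}\in\Lambda_i$. All the pairs $\{p,h^k(x)\}$ are leaves of $\Lambda_i$, and $h^k(x)$ tends to $p$ from opposite sides as $k\to\pm\infty$. By \eqref{eq:limit}, both $(f(p),a)$ and $(f(p),b)$ lie in $\widehat\Lambda_i$. As $a\neq b$, at least one of these two pairs is off the diagonal, and it is a leaf of both laminations.
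\end{proof}

\begin{thm}
\label{thm:convergence}
A discrete pants-like $\COL_3$ group is conjugate to a discrete subgroup of $\PR$.
\end{thm}

\begin{proof}
Let $(g_n)$ be a sequence of distinct elements, and choose lifts with $\tilde g_n(0)\in[0,1)$. These are monotone and uniformly bounded on $[0,1]$. By Helly's selection theorem, we may pass to a subsequence converging at every point of $[0,1]$, and hence of $\RR$, to a function $F$. Recall that when monotone functions converge pointwise to a continuous function on a compact interval, they converge uniformly there.

If $F$ were continuous, we would have
\[
\sup_{y\in S^1} d\big(g_{n+1}g_n^{-1}(y),y\big)=\sup_{x\in S^1} d\big(g_{n+1}(x),g_n(x)\big)\longrightarrow 0 .
\]
The nontrivial elements $g_{n+1}g_n^{-1}$ would then converge to the identity, contrary to discreteness. So $F$ has a positive jump at some $p$, and by Lemma \ref{lem:jump} this jump is $1$. This means that $F$ is constant on $(p,p+1)$. Hence $g_n$ converges to a constant uniformly on compact subsets of $S^1\setminus\{p\}$, and Theorem \ref{thm:cgt} applies.
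\end{proof}

\begin{proof}[Proof of the Main Theorem]
Condition (2) is invariant under conjugation in $\Homeop(S^1)$. So (1) implies (2) by Theorem \ref{thm:construction}, and (2) implies (1) by Theorem \ref{thm:convergence} and Proposition \ref{prop:sphere}.
\end{proof}

We also recover the version without cusps from \cite{Baik}.

\begin{cor}
A torsion-free discrete subgroup of $\Homeop(S^1)$ is Fuchsian with no cusps exactly when it has three very-full invariant laminations with pairwise disjoint sets of endpoints.
\end{cor}

\begin{proof}
By Lemma \ref{lem:cusp}, the members of a pants-like collection have pairwise disjoint sets of endpoints if and only if the group has no cusp points. Now apply the Main Theorem.
\end{proof}

\section{Further Directions}

Section \ref{sec:convergence} makes no use of torsion-freeness, but Section \ref{sec:surfaces} does. This suggests the following question, which we leave open.

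\begin{ques}
Can the greedy choice of Lemma \ref{lem:three} and the doubling of Lemma \ref{lem:enlarge} be adapted to give an equally short construction of the laminations obtained in \cite{BK} for hyperbolic orbifolds?
\end{ques}

\end{document}
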